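\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title{Classification and uniqueness of surreal derivations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newenvironment{defn}{\begin{definition}\rm}{\end{definition}}
\newtheorem{remarque}[thm]{Remark}
\newenvironment{rem}{\begin{remarque}\rm}{\end{remarque}}
\newtheorem{notation}[thm]{Notation}
\newenvironment{nota}{\begin{notation}\rm}{\end{notation}}
\newtheorem{exemple}[thm]{Example}
\newenvironment{ex}{\begin{exemple}\rm}{\end{exemple}}
\newenvironment{demo}[1][Proof.]{\par\noindent\textbf{\textit{#1}}\ }{\hfill$\Box$\par\medskip}

\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
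\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RL}{\R\langle\!\langle\LL\rangle\!\rangle}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\dBM}{\partial_{\mathrm{BM}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}

\begin{document}
\maketitle

\section{Introduction.}

In \cite{KM15}, S. Kuhlmann and M. Matusinski introduced the $\kappa$-numbers as part of a project, shared with J. van der Hoeven, of differentiating Conway's surreal numbers as one differentiates transseries. A. Berarducci and V. Mantova then axiomatized the \emph{surreal derivations}, constructed a family of them, and singled out a simplest one $\dBM$, which is surjective \cite{BM18}. M. Aschenbrenner, L. van den Dries and J. van der Hoeven proved in \cite{ADH19} that $(\No,\dBM)$ is an elementary extension of the differential field $\T$ of transseries. In this paper, we determine \emph{all} the surreal derivations (see Theorems \ref{theo:weights} and \ref{theo:hardy}), and we prove that they obey a dichotomy (see Theorems \ref{theo:gap} and \ref{theo:unique}). If $\partial$ is any surreal derivation, normalized by $\partial\omega=1$, then:
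\begin{itemize}
\item either $\partial$ is surjective, and $(\No,\partial)$ is isomorphic to $(\No,\dBM)$ by an isomorphism of ordered differential fields which fixes every transseries;
\item or the image of $\partial$ has codimension one over $\R$, and the differential field $(\No,\partial)$ defines the integers.
\end{itemize}

So the surreal numbers carry, up to isomorphism of differential fields, only one normalized surreal derivation for which every number can be integrated. This is of interest because $\dBM$ is not expected to be the definitive derivation \cite[Introduction]{ADH19}: it is compatible with no composition law \cite[Theorem 8.4]{BM19}. L. van den Dries and P. Ehrlich showed in \cite{vdDE19} that another derivation with constants $\R$ yields the same differential field \emph{provided that} it satisfies the first order theory of $\T$ (see \cite{APC26} for an analogue in countable length). To our knowledge, this hypothesis had been checked only for $\dBM$, by a proof which depends on the explicit values of that derivation. We show that it follows from surjectivity alone.

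In Section \ref{sect:prelim}, we collect the known results that we use. Section \ref{sect:gap} deals with the derivations which are not surjective, and Section \ref{sect:unique} with those which are.

The last two sections contain the classification. The construction of \cite{BM18} starts from values on the class $\LL$ of log-atomic numbers, which are required to be real multiples of monomials, and it ignores the paths that never reach $\LL$. We remove both restrictions. In Section \ref{sect:weights}, we prove that a derivation compatible with infinite sums and with $\exp$ amounts to the choice of one number for each \textbf{end} of the graph of monomials, subject to a single condition on supports. In Section \ref{sect:hardy}, we identify the choices which give surreal derivations. It follows that a surreal derivation is never determined by its restriction to $\LL$. More precisely, this restriction determines the derivative of $x$ if and only if $x$ belongs to the largest subfield in which the fourth axiom of \cite[Definition 5.1]{KM15} holds (Corollary \ref{cor:determined}).

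\section{Preliminaries on surreal numbers and derivations.}\label{sect:prelim}

We work in von Neumann--Bernays--G\"odel set theory with global choice. Model theoretic statements about proper classes are read one formula at a time.

\subsection{Series and paths.}

We refer to \cite{Gon86} for the following facts. Let $\fM:=\omega^{\No}$ be the group of \textbf{monomials}. Each surreal number is a series $x=\sum_{m}x_m m$ with real coefficients, whose \textbf{support} $\supp x\subseteq\fM$ is a reverse well-ordered set. In particular, $x_1$ denotes the constant coefficient of $x$. The largest element of $\supp x$ is the \textbf{dominant monomial} of $x\neq 0$. For a subgroup $\fN$ of $\fM$ which is a set, the numbers with support in $\fN$ form the Hahn field $\R((\fN))$. In any ordered field containing $\R$, we write $x\preceq y$ if $|x|\leq n|y|$ for some $n\in\N$. The relations $\prec$ and $\asymp$ are derived from $\preceq$ as usual, and $x\sim y$ means $x-y\prec x$.

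Gonshor's logarithm maps the ordered group $\fM$ isomorphically onto the additive group of the numbers whose monomials are all $\succ 1$. One has $\log x\prec x$ for $x>\R$. A monomial $\lambda\succ1$ is \textbf{log-atomic} if all its iterated logarithms $\log^n\lambda$ are monomials, and $\LL$ is the class of these. The numbers $\kappa_a$ of \cite{KM15} are log-atomic, and they represent the exponential equivalence classes in increasing order. So the $\kappa_{-\alpha}$, $\alpha\in\On$, are coinitial among the positive infinite numbers.

A family $(x_i)$ indexed by a set is \textbf{summable} if there is no sequence of distinct pairs $(i_n,t_n)$ with $t_n\in\supp x_{i_n}$ and $t_0\preceq t_1\preceq\cdots$. Its sum is then computed coefficientwise. An $\R$-linear map is \textbf{strongly linear} if it preserves summable families and their sums.

\begin{thm}\label{theo:operators}
\begin{enumerate}
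\item \cite[Proposition 3.5]{vdH01} A map defined on the monomials, which sends each reverse well-ordered set to a summable family, has a unique strongly linear extension.
\item \cite[Theorem 6.2]{vdH01}, \cite[Section 1.3]{Bag25} If $U:\R((\fN))\rightarrow\R((\fN))$ is strongly linear and $U(m)\sim m$ for all $m\in\fN$, then $U$ is bijective and $U^{-1}$ is strongly linear.
\end{enumerate}
\end{thm}

Paths were introduced in \cite{vdH97,Sch01}.

\begin{defn}
\begin{itemize}
\item A \textbf{path} is a sequence $P=(P_0,P_1,\ldots)$ of monomials such that $P_{k+1}\in\supp\log P_k$ for all $k$. Thus $P_0\neq1$ and $P_1\succ P_2\succ\cdots\succ1$. We denote by $r_k(P)$ the coefficient of $P_{k+1}$ in $\log P_k$, and we set $\tau P:=(P_1,P_2,\ldots)$.
\item The $k$th step of $P$ is \textbf{dominant} if $P_{k+1}$ is the largest element of $\supp\log P_k$, and \textbf{last} if it is the smallest one.
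\item A path is \textbf{atomic} if one of its terms is log-atomic, and \textbf{nested} otherwise.
\item Two paths $P,Q$ belong to the same \textbf{end} if $\tau^iP=\tau^jQ$ for some $i,j\in\N$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Section 8]{BM18}}]\label{theo:T4}
\begin{enumerate}
\item For any path $P$ and all large $k$, the $k$th step of $P$ is last and $r_k(P)=\pm1$.
\item Let $\RL$ be the closure of $\R\cup\LL$ under the field operations, $\exp$, $\log$ and infinite sums. A number $x$ lies in $\RL$ if and only if every path starting in $\supp x$ is atomic. Moreover $\RL\neq\No$.
\end{enumerate}
\end{thm}

The numbers which give rise to nested paths are studied in detail in \cite{BvdH23}.

\subsection{Surreal derivations.}

\begin{defn}
A \textbf{series derivation} is a strongly linear derivation $\partial$ of $\No$ such that $\partial\exp x=\exp x\cdot\partial x$ for all $x$. Following \cite{BM18}, it is a \textbf{surreal derivation} if moreover $\ker\partial=\R$ and $\partial x>0$ for all $x>\R$.
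\end{defn}

Any linear combination of series derivations with surreal coefficients is a series derivation. A surreal derivation can be divided by $\partial\omega$, so the normalization $\partial\omega=1$ is harmless. We also write $x':=\partial x$ and $x^\dagger:=x'/x$.

In this paper, an \textbf{$H$-field} is an ordered differential field \emph{with constant field $\R$} in which $x>\R$ implies $x'>0$. Each $H$-field satisfies \textbf{l'Hospital's rule} \cite[Sections 9.1 and 10.5]{ADH17}:
\begin{equation}\label{eq:hospital}
x\preceq y\ \Leftrightarrow\ x'\preceq y'\qquad\textrm{for all nonzero }x,y\not\asymp1 .
\end{equation}

We identify $\T$ with a subfield of $\No$ by sending the variable to $\omega$, as in \cite{ADH19}. Then $\dBM$ extends the derivation of $\T$. Since $\T$ is built from $\R$ and $\omega$ by $\exp$, $\log$ and sums, the same holds for any series derivation with $\partial\omega=1$.

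\subsection{Closed $H$-fields.}

An $H$-field is \textbf{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative. Set $\varpi(z):=-2z'-z^2$. A Liouville closed $H$-field is \textbf{$\omega$-free} \cite[Section 11.7]{ADH17} if it satisfies:
\begin{equation}\label{eq:free}
\forall f\ \ \exists g\succ1,\qquad f-\varpi(-g^{\dagger\dagger})\ \succeq\ (g^\dagger)^2 .
\end{equation}
It is \textbf{closed} if it is Liouville closed, $\omega$-free and \textbf{newtonian}. The last notion \cite[Chapter 14]{ADH17} will be used only through the next theorem. Recall that a derivation is \textbf{small} if $x\prec1$ implies $x'\prec1$, and that an extension $E\subseteq F$ of $H$-fields is \textbf{immediate} if each element of $F$ is $\asymp$ to an element of $E$.

\begin{thm}\label{theo:ADH}
In the first five points, all fields are sets.
\begin{enumerate}
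\item \cite[Chapter 16]{ADH17} Any extension of closed $H$-fields is elementary, and the union of a chain of closed $H$-fields is closed. The field $\T$ is closed, and its theory is decidable.
\item \cite[Corollary 14.5.10]{ADH17} An $\omega$-free $H$-field $E$ has a closed, differentially algebraic extension $E^{\mathrm{nl}}$ which embeds over $E$ into any closed extension of $E$.
\item \cite[Section 14.5]{ADH17} If $E$ is real closed and $\omega$-free, then any closed extension of $E$ contains a newtonian immediate extension of $E$.
\item \cite[Theorem 16.0.3]{ADH17} A closed $H$-field has no proper differentially algebraic $H$-field extension (with the same constants).
\item \cite[Theorem 2.7]{ADH22} In a closed $H$-field, differential polynomials in one indeterminate have the intermediate value property.
\item \cite{vdDE19} Any two small derivations which make $\No$ a closed $H$-field give isomorphic $H$-fields. For such a derivation, any isomorphism between two closed $H$-subfields which are sets extends to an automorphism.
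\end{enumerate}
\end{thm}

\section{Gaps and residues.}\label{sect:gap}

In this section $\partial$ is a surreal derivation.

\begin{defn}
A monomial $\gamma$ is a \textbf{gap} of $\partial$ if $(1/m)'\prec\gamma\prec m'$ for all monomials $m\succ1$.
\end{defn}

By (\ref{eq:hospital}), it is enough to test the monomials $m=\kappa_{-\alpha}$. Hence the existence of a gap depends only on the derivatives of these $\kappa$-numbers. For a monomial $m\neq1$, let $\theta(m)$ be the dominant monomial of $m'$ and let $c_m$ be its coefficient. By \cite[Section 9.2]{ADH17}, there is at most one gap, and $\theta$ is an increasing bijection from $\fM\setminus\{1\}$ onto the class of the monomials which are not gaps.

\begin{thm}\label{theo:gap}
\begin{enumerate}
\item If $\partial$ has no gap, then $\partial$ is surjective.
\item If $\partial$ has a gap $\gamma$, then $\No=\partial\No\oplus\R\gamma$, and $\N$ is definable without parameters in the differential field $(\No,\partial)$.
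\end{enumerate}
\end{thm}

The first point is essentially in \cite[Section 7]{BM18}. We recover it while proving the second one.

\medskip
\begin{demo}
Let $S$ be the strongly linear map given by $S(\theta(m)):=m/c_m$ for $m\neq1$, and by $S(\gamma):=1$ if there is a gap $\gamma$. It is injective and preserves $\prec$. Set
$$U(x):=S(x')+x_1 .$$
Then $U$ is strongly linear and $U(m)\sim m$ for all $m\in\fM$. Any set of monomials is contained in a subgroup $\fN$ such that $\R((\fN))$ is stable under $U$. By Theorem \ref{theo:operators}, $U$ is a bijection of $\No$ with strongly linear inverse.

Given $f\in\No$, put $x:=U^{-1}S(f)$, so that $S(x')+x_1=S(f)$. If there is no gap, the values of $S$ have no constant term. Hence $x_1=0$ and $x'=f$, which proves the first point.

Suppose that $\gamma$ is a gap. We then get $f=x'+x_1\gamma$. We call $\res f:=x_1$ the \textbf{residue} of $f$. The map $\res:\No\rightarrow\R$ is strongly linear, and $\res\gamma=1$. If $f=y'$, where we may assume $y_1=0$, then $U(y)=S(f)$, so $x=y$ and $\res f=0$. Therefore $\ker\res=\partial\No$ and $\No=\partial\No\oplus\R\gamma$.

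For $s\in\R$, set $\rho_s:=\res(\gamma\omega^s)$. A summable family of real numbers has finitely many nonzero terms, so $\{s:\rho_s\neq0\}$ contains no strictly decreasing sequence. Since $\rho_0=1$, the series $\rho:=\sum_s\rho_s\omega^{-s}$ is a nonzero element of the field $\R((\omega^\R))$. Write
$$b:=\rho^{-1}\sum_{n\in\N}\omega^{-n}=\sum_{u\in\R}\beta_u\,\omega^{-u}.$$
For $t\in\R$, strong linearity gives $\res(\gamma b\,\omega^t)=\sum_u\beta_u\rho_{t-u}$. This is the coefficient of $\omega^{-t}$ in $b\rho$, which is nonzero exactly when $t\in\N$. As $\omega^t=\exp(t\log\omega)$, the solutions of $y'=t\omega^\dagger y$ are the real multiples of $\omega^t$. So the formula
$$t'=0\ \wedge\ \exists y\,\big(y'=tpy\ \wedge\ \forall z\ (z'\neq qy)\big)$$
defines $\N$ for the parameters $p=\omega^\dagger$ and $q=\gamma b$. Finally, $\N$ is the intersection of those classes defined by this formula, for varying $p$ and $q$, which contain $0$ and are stable under $t\mapsto t+1$. This eliminates the parameters.
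\end{demo}

\section{Uniqueness of the surjective surreal derivation.}\label{sect:unique}

We turn to the other half of the dichotomy.

\begin{thm}\label{theo:unique}
Let $\partial$ be a surjective surreal derivation.
\begin{enumerate}
\item $(\No,\partial)$ is a closed $H$-field.
\item If $\partial\omega=1$, then $(\No,\partial)$ is an elementary extension of $\T$, and there is an automorphism $\varphi$ of the ordered field $\No$, equal to the identity on $\T$, such that $\varphi\circ\partial=\dBM\circ\varphi$.
\end{enumerate}
\end{thm}

Since $(\exp x)^\dagger=x'$, the field $(\No,\partial)$ is Liouville closed. For $\dBM$, the two remaining properties are obtained in \cite{ADH19} from differential Hahn subfields whose monomial groups have a smallest nontrivial Archimedean class. For a general $\partial$ we have no such subfields at hand. We use only that, by strong linearity, any set of numbers lies in some $\R((\fN))$ stable under $\partial$. In both steps we approximate an element as closely as possible within $\R((\fN))$, and we follow the new monomial which dominates the error.

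\begin{lem}\label{lem:free}
If $\partial$ is a surjective surreal derivation, then $(\No,\partial)$ is $\omega$-free.
\end{lem}

\begin{demo}
Let $f\in\No$. Take a divisible subgroup $\fN$ of $\fM$, which is a set, such that $\R((\fN))$ contains $f$ and is stable under $\partial$. For each $a\in\R((\fN))$, Liouville closedness provides $H_a$ with $H_a'\neq0$ and $(H_a')^\dagger=-a$. Removing its constant term, we assume $H_a\not\asymp1$. Since $\R((\fN))$ is a set, there is $G>\R$ such that
$$G\prec\log|H_a|\qquad\textrm{for all }a\in\R((\fN)).$$
We show that $g:=\exp G$ satisfies (\ref{eq:free}). Set $z:=-g^{\dagger\dagger}=-(G')^\dagger$. Let $a$ be the longest initial part of the series $z$ which lies in $\R((\fN))$, and put $\varepsilon:=z-a$. Either $\varepsilon=0$, or its dominant monomial is not in $\fN$. With $h:=H_a'/G'$, we have $\varepsilon=h^\dagger$.

Let $s:=|H_a|^{1/2}$, so that $h\asymp s\,s'/G'$. If $s\succ1$, then $G\prec s$, and (\ref{eq:hospital}) gives $h\succ s\succ1$. If $s\prec1$, it gives $h\prec s\prec1$. In both cases, $\ell:=\log|h|$ satisfies $\ell\succeq\log s\succ G$. Therefore
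$$\varepsilon=\ell'\succ G'=g^\dagger .$$
Put $u:=\ell'/G'$. From $1/\ell\prec G\prec\ell$ and (\ref{eq:hospital}) we get $1\prec u\prec\ell^2$. Hence $1\prec\log|u|\prec\ell$, and so $u^\dagger\prec\ell'=\varepsilon$. As $u^\dagger=\varepsilon^\dagger+z$, we obtain
$$\varpi(z)-\varpi(a)=-2\varepsilon'-2z\varepsilon+\varepsilon^2=\varepsilon\,(\varepsilon-2u^\dagger)\sim\varepsilon^2 .$$
The dominant monomial of $\varepsilon^2$ is not in the divisible group $\fN$, whereas $f-\varpi(a)\in\R((\fN))$. So the dominant terms cannot cancel in
$$f-\varpi(z)=\big(f-\varpi(a)\big)-\big(\varpi(z)-\varpi(a)\big),$$
and $f-\varpi(z)\succeq\varepsilon^2\succ(g^\dagger)^2$.
\end{demo}

The next lemma says that a differential polynomial without constant term sends new orders of magnitude to new orders of magnitude.

\begin{lem}\label{lem:new}
Let $E\subseteq F$ be closed $H$-fields, let $Q$ be a nonzero differential polynomial over $E$ with $Q(0)=0$, and let $\varepsilon\in F$. If $Q(\varepsilon)\asymp b$ for some $b\in E$, then $\varepsilon\asymp z$ for some $z\in E$.
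\end{lem}

\begin{demo}
By Theorem \ref{theo:ADH} (4.), any element of $F$ which is differentially algebraic over $E$ lies in $E$. This settles the case $Q(\varepsilon)=0$. Otherwise we may assume $Q(\varepsilon)\sim b$. Let $D$ be an integer larger than the total degree of $Q$. For $c\in\R$, the element $Q(c\varepsilon)$ is a polynomial in $c$ of degree less than $D$, which vanishes at $c=0$. Its $D$th finite difference is zero:
$$\sum_{j=1}^{D}(-1)^j\binom{D}{j}Q(j\varepsilon)=0 .$$
If we had $Q(j\varepsilon)\sim b$ for all $j$, the left hand side would be $\sim-b$. So $Q(j\varepsilon)\not\sim b$ for some $j\geq2$, and there is $r\in\R$ such that $rb$ lies strictly between $Q(\varepsilon)$ and $Q(j\varepsilon)$. By Theorem \ref{theo:ADH} (5.), some $z\in F$ between $\varepsilon$ and $j\varepsilon$ satisfies $Q(z)=rb$. Then $z\asymp\varepsilon$, and $z\in E$ because $z$ is differentially algebraic over $E$.
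\end{demo}

\begin{demo}[Proof of Theorem \ref{theo:unique}.]
Call an $H$-subfield of $(\No,\partial)$ \emph{suitable} if it is a set, is Liouville closed and $\omega$-free, and contains the support of each of its elements. These conditions require only set many witnesses for each element or polynomial, and the witnesses exist in $\No$ by Lemma \ref{lem:free}. So any set of numbers lies in a suitable subfield, and the union of a chain of suitable subfields indexed by a set is suitable. We write $\No$ as the union of an increasing chain $(K_\alpha)_{\alpha\in\On}$ of suitable subfields, continuous at limit ordinals. Set $\fN_\alpha:=K_\alpha\cap\fM$. Then $K_\alpha\subseteq\R((\fN_\alpha))$, and $\R((\fN_\alpha))$ is stable under $\partial$ by strong linearity.

\emph{An ambient field.} Let $L_\alpha:=K_\alpha^{\mathrm{nl}}$. We arrange these fields into a continuous chain by transfinite recursion. By Theorem \ref{theo:ADH} (2.), $L_\alpha$ embeds into $L_{\alpha+1}$ over $K_\alpha$. If $\alpha$ is a limit ordinal, the direct limit of the $L_\beta$, $\beta<\alpha$, is closed and differentially algebraic over $K_\alpha$. So $L_\alpha$ embeds into it over $K_\alpha$, and this embedding is onto by Theorem \ref{theo:ADH} (4.). We identify the two fields. Let $L$ be the direct limit of all the $L_\alpha$. It is an $H$-field which contains $(\No,\partial)$.

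\emph{Choice of an ordinal.} Say that $a\in\No$ is a \emph{best approximation} of $y\in L$ if $y-a\not\asymp m$ for all $m\in\fM$. This includes the case $y=a$. There are arbitrarily large ordinals $\alpha$ such that, for all $y\in L_\alpha$:
\begin{description}
\item[(i)] if $y\asymp m$ with $m\in\fM$, then $m\in\fN_\alpha$;
\item[(ii)] if $y$ has a best approximation, then it has one in $K_\alpha$.
\end{description}
Indeed, start from any $\alpha_0$. As $L_{\alpha_n}$ is a set, there is $\alpha_{n+1}>\alpha_n$ such that $K_{\alpha_{n+1}}$ contains the required monomial and a best approximation for each $y\in L_{\alpha_n}$, whenever they exist. Take $\alpha:=\sup_n\alpha_n$.

\emph{For such an $\alpha$, each $y\in L_\alpha$ has a best approximation in $K_\alpha$.} Subtract from $y$ its successive dominant terms, by transfinite recursion, as long as the remainder is $\sim rm$ for some $r\in\R^\times$ and $m\in\fN_\alpha$. The monomials so obtained decrease strictly and $\fN_\alpha$ is a set, so the process stops. It yields $a\in\R((\fN_\alpha))$ such that $\varepsilon:=a-y$ satisfies
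\begin{equation}\label{eq:error}
\varepsilon\not\asymp m\qquad\textrm{for all }m\in\fN_\alpha .
\end{equation}
Take a nonzero differential polynomial $A$ over $K_\alpha$ with $A(y)=0$, and set $Q(Y):=A(y+Y)$. Then $Q$ is nonzero, has its coefficients in $L_\alpha$, and $Q(0)=0$. Moreover
$$Q(\varepsilon)=A(a)\in\R((\fN_\alpha)),$$
so $Q(\varepsilon)$ is $\asymp$ to an element of $L_\alpha$. We apply Lemma \ref{lem:new} to $E=L_\alpha$ and $F=L_\beta$, where $\beta\geq\alpha$ is such that $a\in K_\beta$. It shows that $\varepsilon$ is $\asymp$ to an element of $L_\alpha$. By (i) and (\ref{eq:error}), $a$ is a best approximation of $y$. By (ii), there is one in $K_\alpha$.

Consequently, for each $y\in L_\alpha\setminus K_\alpha$ there is $b\in K_\alpha$ such that $y-b$ is not $\asymp$ to any element of $K_\alpha$. So $L_\alpha$ contains no proper immediate extension of $K_\alpha$. By Theorem \ref{theo:ADH} (3.), $K_\alpha$ is newtonian, hence closed. Thus $(\No,\partial)$ is the union of an elementary chain of closed $H$-fields, which proves the first point.

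Suppose now that $\partial\omega=1$. Then $\partial$ is small by (\ref{eq:hospital}), and $\T$ is a closed $H$-subfield, hence an elementary substructure. Theorem \ref{theo:ADH} (6.) gives an isomorphism $\psi:(\No,\partial)\rightarrow(\No,\dBM)$. It also extends $\psi^{-1}:\psi(\T)\rightarrow\T$ to an automorphism $\chi$ of $(\No,\dBM)$. We take $\varphi:=\chi\circ\psi$.
\end{demo}

Together with Theorem \ref{theo:gap}, this gives:

\begin{cor}\label{cor:dichotomy}
For a surreal derivation with $\partial\omega=1$, the following are equivalent:
\begin{enumerate}
\item no monomial $\gamma$ satisfies $\partial(1/\kappa_{-\alpha})\prec\gamma\prec\partial\kappa_{-\alpha}$ for all $\alpha\in\On$;
\item $\partial$ is surjective;
\item $(\No,\partial)$ is isomorphic to $(\No,\dBM)$;
\item $(\No,\partial)$ is an elementary extension of $\T$;
\item the theory of $(\No,\partial)$ is decidable.
\end{enumerate}
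\end{cor}

\begin{rem}
\begin{enumerate}
\item We do not claim that $\varphi$ preserves $\exp$ or infinite sums.
\item By \cite[Theorem 3]{ADH19}, it follows that every Hardy field containing $\R$ embeds into $(\No,\partial)$, for any surjective surreal derivation with $\partial\omega=1$.
\end{enumerate}
\end{rem}

\section{Path formulae for series derivations.}\label{sect:weights}

A series derivation satisfies $\partial m=m\,\partial\log m$ for $m\in\fM$. Iterating this identity suggests writing $\partial m$ as a sum over the paths which start at $m$. This idea comes from \cite{vdH97,Sch01} and underlies \cite[Section 6]{BM18}. We show here that every series derivation has this form, and we give the exact condition for summability. The condition is in the spirit of the criteria for series derivations on Hahn fields found in \cite{KM12}.

\begin{nota}
\begin{itemize}
\item For a path $P$ and $k\in\N$, we set $\pi_k(P):=\prod_{j<k}r_j(P)P_j$.
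\item For monomials $t$ and $q\succ1$, we consider the \textbf{ball}
$$B(t,q):=\{u\in\fM\ :\ \log(u/t)\prec q\}.$$
We write $B<B'$ if all the elements of $B$ are smaller than all those of $B'$. Explicitly:
\begin{equation}\label{eq:balls}
B(t,q)<B(u,p)\quad\Leftrightarrow\quad t\prec u\ \textrm{ and }\ \log(u/t)\succeq\max(p,q).
\end{equation}
\item For a path $P$, a monomial $t$ and any $k$ such that $P_k\succ1$, we set
$$t_{P,k}:=t/(P_0\cdots P_{k-1}),\qquad B_k(P,t):=B(t_{P,k},P_k).$$
Since $P_{k+1}\preceq\log P_k\prec P_k$, we have $B_{k+1}(P,t)\subseteq B_k(P,t)$.
\item We write $x=\lim_k x^{(k)}$ if each coefficient of $x^{(k)}$ is eventually equal to the corresponding coefficient of the surreal number $x$.
\end{itemize}
\end{nota}

\begin{defn}
A \textbf{weight} is a map $w$ from the paths to $\No$ such that $w(P)=r_0(P)P_0\,w(\tau P)$ for all $P$. It is \textbf{admissible} if there is no infinite increasing sequence among the balls
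$$B(t,P_0)\qquad\textrm{with }P_0\succ1\textrm{ and }t\in\supp w(P).$$
\end{defn}

A weight satisfies $w(P)=\pi_k(P)\,w(\tau^kP)$. No path is eventually periodic. So, once a path has been chosen in each end, \emph{a weight is the same thing as an arbitrary choice of one surreal number per end}. Note also that, for $t\in\supp w(P)$, all the $B_k(P,t)$ are among the balls of the definition.

\begin{thm}\label{theo:weights}
\begin{enumerate}
\item For any admissible weight $w$, the formula
$$\partial_wx:=\sum_{m\in\supp x}\ x_m\sum_{P\,:\,P_0=m}w(P)$$
defines a series derivation.
\item Any series derivation $\partial$ is equal to $\partial_w$ for exactly one admissible weight, which is given by
\begin{equation}\label{eq:limit}
w(P)=\lim_k\ \pi_k(P)\,\partial P_k .
\end{equation}
\end{enumerate}
\end{thm}

We need three lemmas. The second one extends \cite[Proposition 6.20]{BM18}, with Ramsey's theorem in place of the induction on ranks used there.

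\begin{lem}\label{lem:compare}
Let $P,Q$ be paths and $t,u$ be monomials, with $P_0\succeq Q_0$ and $t\preceq u$. Then one of the following holds:
\begin{description}
\item[(a)] $B_k(P,t)<B_k(Q,u)$ for some $k\geq1$;
\item[(b)] $P_k\succeq Q_k$ for all $k$, with equality for all large $k$;
\item[(c)] for some $d$, we have $P_k\succeq Q_k$ for all $k\leq d$, while $Q_{d+1}\succ P_{d+1}$ and $Q_{d+1}\in\supp\log P_d$.
\end{description}
\end{lem}

\begin{demo}
Set $v_k:=u_{Q,k}/t_{P,k}$, so that $v_k\succeq\prod_{j<k}P_j/Q_j$.

Suppose first that $Q_{d+1}\succ P_{d+1}$ for some $d$, which we take minimal. If (c) fails, then $Q_{d+1}$ lies in the support of $\log(P_d/Q_d)$. Hence $v_{d+1}\succeq P_d/Q_d\succ1$ and $\log v_{d+1}\succeq Q_{d+1}$. By (\ref{eq:balls}), (a) holds with $k=d+1$.

Suppose now that $P_k\succeq Q_k$ for all $k$. By Theorem \ref{theo:T4}, there is $d$ such that all the steps of $P$ and $Q$ from the $d$th on are last. If $P_{d+1}=Q_{d+1}$, then (b) holds. Otherwise $Q_{d+1}\prec P_{d+1}=\min\supp\log P_d$, so $Q_{d+1}$ lies again in the support of $\log(P_d/Q_d)$. Thus $\log(P_d/Q_d)\succeq Q_{d+1}\succ\log Q_{d+1}$, and $P_d/Q_d\succ Q_{d+1}$. It follows that
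$$v_{d+2}\ \succeq\ \frac{P_d}{Q_d}\cdot\frac{P_{d+1}}{Q_{d+1}}\ \succ\ P_{d+1},$$
so $\log v_{d+2}\succeq P_{d+2}\succeq Q_{d+2}$. Hence (a) holds with $k=d+2$.
\end{demo}

\begin{lem}\label{lem:summable}
If $w$ is admissible and $X\subseteq\fM$ is a reverse well-ordered set, then the family $(w(P))_{P_0\in X}$ is summable.
\end{lem}

\begin{demo}
If not, there are distinct pairs $(P^n,t^n)$, $n\in\N$, with $P^n_0\in X$, $t^n\in\supp w(P^n)$ and $t^0\preceq t^1\preceq\cdots$. Passing to a subsequence, we assume $P^0_0\succeq P^1_0\succeq\cdots$. Lemma \ref{lem:compare} applies to $(P^i,t^i)$ and $(P^j,t^j)$ whenever $i<j$. By Ramsey's theorem, we may assume that the same alternative holds for all $i<j$.

(a) The balls $B_k(P^n,t^n)$ shrink as $k$ grows. So for large enough $k_n$ the balls $B_{k_n}(P^n,t^n)$ form an increasing sequence. This contradicts admissibility.

(b) The product $p_n:=\prod_kP^n_k/P^0_k$ is finite, and $w(P^n)$ is a nonzero real multiple of $p_n\,w(P^0)$. For $i<j$ we have $p_j\preceq p_i$. Equality holds only if $P^i=P^j$, and then $t^i\prec t^j$. Hence the monomials $t^n/p_n$ form a strictly increasing sequence in $\supp w(P^0)$, which is absurd.

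(c) Let $d(i,j)$ be the corresponding index $d$. By Ramsey's theorem for triples, we may assume that $d(i,j)$ and $d(j,l)$ compare in the same way for all $i<j<l$. We cannot always have $d(i,j)>d(j,l)$. If equality always holds, then $d(i,j)$ is a constant $d$. In that case the $P^n_{d+1}$, $n\geq1$, form a strictly increasing sequence in $\supp\log P^0_d$, which is absurd.

So the sequence $d_n:=d(n,n+1)$ is strictly increasing. Put $d_{-1}:=-1$ and
$$R_k:=P^n_k\qquad\textrm{for }d_{n-1}<k\leq d_n .$$
For $k=d_n$, the monomial $R_{k+1}=P^{n+1}_{k+1}$ belongs to $\supp\log R_k$, and it is larger than $P^n_{k+1}$, which belongs to the same support. Thus $R$ is a path with infinitely many steps that are not last. This contradicts Theorem \ref{theo:T4}.
\end{demo}

\begin{lem}\label{lem:necessary}
If $\partial$ is a series derivation, there is no infinite increasing sequence of balls $B(t_n,q_n)$ with $t_n\in\supp\partial q_n$.
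\end{lem}

\begin{demo}
Suppose that there is one. We may assume that $(q_n)$ is constant or strictly monotone. It is not constant, since $(t_n)$ is strictly increasing. By (\ref{eq:balls}), we can choose reals $c_n>0$ so small that both $c_nq_n$ and $c_{n+1}q_{n+1}$ are less than $\log(t_{n+1}/t_n)$, for all $n$. Set $m_n:=\exp(c_nq_n)$ if $(q_n)$ decreases, and $m_n:=\exp(-c_nq_n)$ if it increases. In both cases the $m_n$ are monomials, and
$$1\prec m_n/m_{n+1}\prec t_{n+1}/t_n .$$
So $(m_n)$ is summable. But the monomials $m_nt_n\in\supp\partial m_n$ increase strictly, so $(\partial m_n)$ is not summable. This contradicts strong linearity.
\end{demo}

\begin{demo}[Proof of Theorem \ref{theo:weights}.]
(1.) By Lemma \ref{lem:summable} and Theorem \ref{theo:operators}, $\partial_w$ is well defined and strongly linear. No path starts at $1$, so $\partial_w1=0$. Grouping the paths which start at $m$ according to their second term, we get $\partial_wm=m\,\partial_w\log m$. This gives the Leibniz rule for monomials, and then for all numbers by strong linearity. Any $x$ can be written $\log m+r+\varepsilon$ with $m\in\fM$, $r\in\R$ and $\varepsilon\prec1$. Differentiating $\exp x=m\,e^r\sum_n\varepsilon^n/n!$, we find $\partial_w\exp x=\exp x\cdot\partial_wx$.

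(2.) For an admissible $w$, the number $\pi_k(P)\,\partial_wP_k$ is the sum of the $w(Q)$ over the paths $Q$ which agree with $P$ up to the index $k$. A given monomial occurs in only finitely many $w(Q)$ with $Q_0=P_0$. Hence (\ref{eq:limit}) holds for $\partial_w$, which proves uniqueness.

Now let $\partial$ be any series derivation. Define $w(P)$ by (\ref{eq:limit}) if the limit exists, and set $w(P):=0$ otherwise. The limit exists for $P$ if and only if it exists for $\tau P$, and $w$ is a weight. If $P_0\succ1$ and $t\in\supp w(P)$, then $t_{P,k}\in\supp\partial P_k$ for large $k$, and $B(t_{P,k},P_k)\subseteq B(t,P_0)$. So $w$ is admissible by Lemma \ref{lem:necessary}.

It remains to see that the series derivation $D:=\partial-\partial_w$ is zero. Call a monomial $m$ \emph{active} if $Dm\neq0$. As $Dm=m\,D\log m$, the logarithm of an active monomial has an active monomial in its support. If $D\neq0$, we can therefore build a path $P$ of active monomials, taking a step which is not last whenever this is possible. By Theorem \ref{theo:T4}, after removing finitely many terms, all the steps of $P$ are last. Then $P_{k+1}$ is the only active monomial in $\supp\log P_k$, so $\pi_k(P)\,DP_k=DP_0$ for all $k$. We obtain
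$$\lim_k\pi_k(P)\,\partial P_k=DP_0+\lim_k\pi_k(P)\,\partial_wP_k=DP_0+w(P).$$
In particular the limit on the left exists, so it equals $w(P)$ by definition. Hence $DP_0=0$, a contradiction.
\end{demo}

\section{Surreal derivations and log-atomic numbers.}\label{sect:hardy}

We now identify the weights of the surreal derivations.

\begin{nota}
For a monomial $m\neq1$, let $m^*$ be the path which starts at $m$ and has only dominant steps. It is atomic by Theorem \ref{theo:T4} (1.). For $\lambda\in\LL$, the only path starting at $\lambda$ is $\lambda^*$, and we write $w(\lambda):=w(\lambda^*)$. Thus $\partial_w\lambda=w(\lambda)$, and the values of $w$ on $\LL$ determine its values on all atomic paths.
\end{nota}

\begin{thm}\label{theo:hardy}
The surreal derivations are exactly the $\partial_w$, where $w$ is an admissible weight such that:
\begin{description}
\item[(H1)] for all $\lambda\succ\mu$ in $\LL$, we have $w(\mu)>0$, $w(\lambda)\succ w(\mu)$ and $\log\big(w(\lambda)/w(\mu)\big)\prec\lambda$;
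\item[(H2)] for any nested path $Q$, we have $w(Q)\prec w(Q_0^*)$.
\end{description}
\end{thm}

\begin{demo}
Suppose that $\partial=\partial_w$ is a surreal derivation. For $\lambda\succ\mu$ in $\LL$, we have $\mu'>0$, and (\ref{eq:hospital}) gives $\lambda'\succ\mu'\succ\lambda'/\lambda^2$. This proves (H1). For a path $Q$, set $A_k:=\pi_k(Q)\,Q_k'$. Then
$$A_{k+1}/A_k=r_k(Q)\,Q_{k+1}'\big/(\log Q_k)' .$$
By (\ref{eq:hospital}), $A_{k+1}\sim A_k$ if the $k$th step is dominant, and $A_{k+1}\prec A_k$ otherwise. For $Q=m^*$ we have $A_k=w(m^*)$ for large $k$, so $m'\sim w(m^*)$. A nested path $Q$ has a step which is not dominant, so (\ref{eq:limit}) gives $w(Q)\prec A_0\sim w(Q_0^*)$. This proves (H2).

Conversely, assume (H1) and (H2). First let $m\succ n\succ1$ be monomials, and set $P:=m^*$, $Q:=n^*$. Then $P_j\succeq Q_j$ for all $j$, and all the $r_j(P)$, $r_j(Q)$ are positive. Choose $k\geq1$ with $P_k,Q_k\in\LL$. From $w(P)=\pi_k(P)w(P_k)$, $w(Q)=\pi_k(Q)w(Q_k)$ and (H1), we get
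\begin{equation}\label{eq:infinite}
w(n^*)>0,\qquad w(m^*)\succ w(n^*),\qquad\log\big(w(m^*)/w(n^*)\big)\prec m .
\end{equation}
Next let $m\succ n$ be any monomials different from $1$, and let $p$ and $q$ be the dominant monomials of $\log m$ and $\log n$. Then
$$w(m^*)/w(n^*)\asymp(m/n)\cdot w(p^*)/w(q^*).$$
If $p\succeq q$, this is $\succ1$ by (\ref{eq:infinite}). If $p\prec q$, it is $\succ1$ as well, because $\log(m/n)\asymp q\succ\log\big(w(q^*)/w(p^*)\big)$. So in all cases:
\begin{equation}\label{eq:monotone}
m\succ n\ \Rightarrow\ w(m^*)\succ w(n^*).
\end{equation}

For a path $Q$, set $a_k(Q):=\pi_k(Q)\,w(Q_k^*)$. We have $a_{k+1}(Q)=a_k(Q)$ if the $k$th step is dominant, and $a_{k+1}(Q)\prec a_k(Q)$ otherwise, by (\ref{eq:monotone}). If $Q$ is atomic, then $w(Q)=a_k(Q)$ for large $k$. Together with (H2), this shows that $w(Q)\prec w(Q_0^*)$ whenever $Q\neq Q_0^*$. Hence $\partial_wm\sim w(m^*)$ for all $m\neq1$. If $x\notin\R$ and $m$ is the largest monomial of $\supp x\setminus\{1\}$, then (\ref{eq:monotone}) gives $\partial_wx\sim x_m\,w(m^*)$. This is nonzero, and it is positive if $x>\R$.
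\end{demo}

\begin{rem}\label{rem:free}
Assume (H1), and let $Q$ be a nested path. The numbers $a_k(Q)$ are nonzero, they depend only on the values of $w$ on $\LL$, and $a_{k+1}\preceq a_k$ along any path. So (H2) holds on the whole end of $Q$ if and only if $w(Q)\prec a_k(Q)$ for all $k$. These countably many conditions are met by all sufficiently small values of $w(Q)$.
\end{rem}

There is a natural weight on each end. By Theorem \ref{theo:T4} (1.), for any path $P$ and all large $k$, the monomials $q$ of $\log P_k$ satisfy $P_k\succ q\succeq P_{k+1}$. So the \textbf{product along $P$},
$$\Pi(P):=\exp\Big(\sum_k\log P_k\Big)\in\fM,$$
is well defined. We have $\Pi(P)=P_0\,\Pi(\tau P)$, and $1\in B(\Pi(P),P_0)$ when $P_0\succ1$. Let $\mathcal{E}$ be a union of ends. Choose real numbers $c(P)$, nonzero exactly for $P\in\mathcal{E}$, such that $c(P)=r_0(P)c(\tau P)$. Then $c\,\Pi$ is a weight. It is admissible, because all its balls contain $1$. We call the corresponding series derivation $\partial_{\mathcal{E}}$ a \textbf{partial derivative} along $\mathcal{E}$.

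\begin{ex}
\begin{enumerate}
\item Suppose that $w$ vanishes on the nested paths, satisfies (H1), and maps $\LL$ into $\R^{>0}\fM$. Each of its balls contains one attached to an element of $\LL$, and by (H1) any two of the latter meet. So $w$ is admissible, and we recover the derivations of \cite[Theorem 6.32]{BM18}. For $w(\lambda)=\Pi(\lambda^*)$, the monomial $1$ is a gap. Thus both sides of the dichotomy occur, as was already seen in \cite{BM18}.
\item Admissibility does not follow from (H1) and (H2). Start from the last weight, and multiply it by $1+1/\log^n\omega$ on the end of $\lambda_n:=\kappa_{-n-1}$, for each $n\in\N$. Conditions (H1) and (H2) still hold, but the balls $B\big(\Pi(\lambda_n^*)/\log^n\omega,\ \lambda_n\big)$ increase. So no series derivation takes these values on $\LL$.
\end{enumerate}
\end{ex}

\begin{prop}\label{prop:kernel}
For any $x\in\No$, we have $\partial_{\mathcal{E}}x=0$ if and only if no path of $\mathcal{E}$ starts in $\supp x$. In particular, $\RL$ is the field of constants of a series derivation.
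\end{prop}

\begin{demo}
One implication is clear. Suppose that the set $\mathcal{P}$ of the paths of $\mathcal{E}$ which start in $\supp x$ is nonempty. By Lemma \ref{lem:summable}, $\Pi$ has a maximum on $\mathcal{P}$. It suffices to show that this maximum is attained only once, for then it belongs to the support of $\partial_{\mathcal{E}}x$.

Suppose that it is attained at $P\neq Q$. Let $j$ be the first index at which they differ, say with $P_j\succ Q_j$. We apply Lemma \ref{lem:compare} to $\tau^jP$ and $\tau^jQ$, with $t=u=\Pi(\tau^jP)=\Pi(\tau^jQ)$. Alternative (a) is impossible, since both balls contain $1$. Alternative (b) would give $\Pi(P)\succ\Pi(Q)$. In case (c), the sequence
$$R:=(P_0,\ldots,P_{j+d},Q_{j+d+1},Q_{j+d+2},\ldots)$$
is a path of $\mathcal{P}$ with $\Pi(R)\succ\Pi(Q)$, against maximality.

For the last assertion, take for $\mathcal{E}$ the class of all nested paths and use Theorem \ref{theo:T4} (2.).
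\end{demo}

It was proposed in \cite{KM15} to define derivations on $\No$ through their values on the log-atomic numbers. We can now say exactly how much these values determine.

\begin{cor}\label{cor:determined}
Let $\partial$ be a surreal derivation and $x\in\No$. Consider the surreal derivations which agree with $\partial$ on $\LL$.
\begin{enumerate}
\item If $x\in\RL$, they all take the same value at $x$. Otherwise they take a proper class of values at $x$.
\item If $\partial$ is surjective, then so are all of them.
\end{enumerate}
In particular, there is a proper class of distinct surreal derivations which extend the restriction of $\dBM$ to $\RL$, and they all give isomorphic differential fields.
\end{cor}

\begin{demo}
If $x\in\RL$, the formula of Theorem \ref{theo:weights} involves only atomic paths; this case is also noted in \cite{BM18}. Otherwise, let $\mathcal{E}$ be the end of a nested path which starts in $\supp x$. For $\delta\in\No$, the map $\partial+\delta\,\partial_{\mathcal{E}}$ is a series derivation. By (\ref{eq:limit}), its weight is obtained from that of $\partial$ by adding $\delta c\,\Pi$, which vanishes outside $\mathcal{E}$. So it agrees with $\partial$ on $\LL$. By Theorem \ref{theo:hardy} and Remark \ref{rem:free}, it is a surreal derivation for all sufficiently small $\delta$. These $\delta$ form a proper class, and $\partial_{\mathcal{E}}x\neq0$ by Proposition \ref{prop:kernel}.

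The second point follows from Theorem \ref{theo:gap}, since the existence of a gap depends only on the derivatives of the $\kappa_{-\alpha}$. The final assertion then follows from Theorems \ref{theo:T4} (2.) and \ref{theo:unique}.
\end{demo}

\end{document}
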